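\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GF}{\mathsf{F}}

\begin{document}

\title{Movable Poles of the WDVV Equations,\\ the Inversion Symmetry and Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semisimple conformal solution of the WDVV equations continues meromorphically in its canonical coordinates. We classify its movable poles in every dimension, compute the multiplicity and the tangent cone of the polar divisor at each point, and find the exact number of inversions needed to remove a pole. We then continue the tau function of the topological deformation through the poles. For $g\ge2$ its genus $g$ free energy has a pole of order exactly $3g-3$. The scaling limits are universal, and at a generic pole the limit is the Airy function. In contrast, the primary free energies of genus $g\ge 2$ of an irreducible solution are holomorphic at a generic pole, and vanish there to order at least $2g-2$.
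\end{abstract}

\section{Introduction}

A holomorphic function $F(v^1,\dots,v^n)$ satisfies the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations of 2D topological field theory when its third derivatives $c_{\alpha\beta\gamma}$ have two properties:
\begin{itemize}
\item[i)] the matrix $\eta_{\alpha\beta}=c_{1\alpha\beta}$ is constant and invertible;
\item[ii)] the product with structure constants $\eta^{\gamma\nu}c_{\nu\alpha\beta}$ is associative at every point.
\end{itemize}
We raise and lower Greek indices with $\eta$. The solution is \emph{semisimple} if this algebra is generically semisimple, and \emph{conformal} if $F$ is quasi-homogeneous up to quadratic terms. Dubrovin \cite{D1} attached to a solution an integrable hierarchy of hydrodynamic type, now called the principal hierarchy. In the semisimple conformal case Dubrovin and Zhang \cite{DZ} constructed its topological deformation, whose tau functions have a genus expansion
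\[
\log\tau=\sum_{g\ge0}\e^{2g-2}\F_g .
\]
For a semisimple quantum cohomology the $\F_g$ are the descendant Gromov--Witten potentials \cite{G1,G2,Tel}.

This construction is local, whereas the solution $F$ is a global object. In the canonical coordinates $u_1,\dots,u_n$ the WDVV equations become isomonodromy equations, and these have the Painlev\'e property \cite{D1,D2,Mal,Miwa}: their solutions are meromorphic on the universal covering $\CC$ of
\[
\{u\in\C^n\mid u_i\ne u_j \mbox{ for } i\ne j\}.
\]
The poles lie on the Malgrange divisor $\Theta\subset\CC$, whose position depends on $F$. The flat coordinates, the Hamiltonian densities and the building blocks of $\F_g$ become infinite there. The purpose of this paper is to determine what happens at these poles, in all genera.

The answer is governed by the two symmetries of the WDVV equations found in Appendix B of \cite{D1}. One is the family of Legendre-type transformations. The other is the inversion, which for $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$ reads
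\begin{align}\label{IS}
\begin{split}
&\hat v^1=\frac{v_\alpha v^\alpha}{2v^n},\qquad \hat v^i=\frac{v^i}{v^n}\quad (1<i<n),\qquad \hat v^n=-\frac1{v^n},\\
&\hat F(\hat v)=(v^n)^{-2}\Big(F(v)-\frac12v^1v_\alpha v^\alpha\Big).
\end{split}
\end{align}
Liu, Xu and Zhang \cite{LXZ} showed that it acts on the principal hierarchy by a reciprocal transformation and on $\F_0$ by a Legendre transformation. Their formulas break down on the hyperplane $v^n=0$, where $\hat F$ acquires a pole. We shall see that every movable pole arises by iterating this mechanism. Our results for an arbitrary semisimple conformal solution are as follows.

\begin{itemize}
\item[a)] Each pole has a type, a sequence of integers $\lambda_1\ge\dots\ge\lambda_n$. The types that occur are exactly the nonzero sequences that are symmetric about $0$ and have no gaps. The multiplicity of $\Theta$ at the pole is $\frac12\sum\lambda_j^2$, and its tangent cone is given by an explicit determinant (Theorem \ref{thm-poles}). This is an analogue of the Riemann singularity theorem for the theta divisor.

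\item[b)] The pole is removed by Legendre-type transformations and $\frac12\sum|\lambda_j|$ inversions, and fewer inversions never suffice (Theorem \ref{thm-inv}).

\item[c)] The solutions of the principal hierarchy that involve finitely many times are uniformized by vector bundles over $\CC$. On these $\F_0$ is holomorphic. For $g\ge2$ the only singularities of $\F_g$ are poles of order exactly $5g-5$ at the gradient catastrophes and exactly $3g-3$ over $\Theta$ (Theorem \ref{thm-global}).

\item[d)] At a generic point over $\Theta$ the solution of the principal hierarchy blows up like $(x-x_0)^{-1/2}$, and on the scale $x-x_0\sim\e^{4/3}$ the tau function tends to the Airy function (Theorem \ref{thm-airy}). At a pole of any type the scaling limit is an integral, of dimension $\frac12\sum|\lambda_j|$, of a product of Witten--Kontsevich tau functions (Theorem \ref{thm-limit}).

\item[e)] Let $F$ be irreducible. At a generic pole its flat coordinates extend to a local isomorphism onto a quadric, the conformal compactification of flat space. The primary free energies $F_g$, $g\ge2$, extend holomorphically and vanish to order at least $2g-2$ (Theorem \ref{thm-primary}).
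\end{itemize}
The scaling limits in d) are limits of each term of the genus expansion; we make no claim about analytic solutions at a fixed value of $\e$. The fixed singularities $u_i=u_j$ are not considered.

We now describe the earlier work that we use. The divisor $\Theta$ and its relation to the isomonodromic tau function are due to Miwa, Malgrange and Palmer \cite{Miwa,Mal,Pal}. Bolibrukh \cite{Bol} estimated orders of movable poles by means of the splitting type of a bundle, and further estimates were obtained in \cite{GV,BG}; the absence of gaps in a) is an inequality of his kind. For scalar Lax operators, Segal and Wilson \cite{SW} computed the vanishing order of the tau function on Birkhoff strata, and Adler and van Moerbeke \cite{AvM} regularized the operators by B\"acklund transformations. These are our models for a) and b). The exact formulas come from one observation, Lemma \ref{lem-tangent}: the symmetry of the rotation coefficients forces the flows in $u_1,\dots,u_n$ out of every nontrivial stratum.

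In higher genus we rely on Givental's formula \cite{G1,G2}. The action of the inversion on the genus one term was computed by Strachan \cite{Str}. Dunin-Barkowski, Shadrin and Spitz \cite{DSS} identified the inversion with a Givental transformation whose propagator has rank one. The transformation of free energies under a change of opposite subspace, and the bound $5g-5$, are part of the Fock sheaf formalism of Coates and Iritani \cite{CI}. The behavior at a gradient catastrophe is known to be described by the Painlev\'e I equation and its higher analogues \cite{IZ,D3}. Alim, Yau and Zhou \cite{AYZ} observed, for the topological string, that the top power of a propagator sums to the Airy function. Result d) shows that this limit is attained at finite values of the times, and so gives a second universality class for the topological deformations.

The paper is organized as follows. Sec.\,\ref{sec-2} fixes the notation and states the two known theorems on which we build. In Sec.\,\ref{sec-3} we classify the poles, and in Sec.\,\ref{sec-4} we remove them by inversions. Sec.\,\ref{sec-5} gives the analytic continuation of the tau functions, and Sec.\,\ref{sec-6} their scaling limits. The primary free energies are treated in Sec.\,\ref{sec-7}.

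\section{Framed Bundles, Calibrations, and Free Energies}\label{sec-2}

Let $F$ be a semisimple conformal solution. We use the following facts from \cite{D1,D2}. In canonical coordinates $\eta=\sum\psi_i^2du_i^2$. The rotation coefficients $\gamma_{ij}=\p_j\psi_i/\psi_j$, where $i\ne j$ and $\p_j=\p/\p u_j$, are symmetric and satisfy $\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ for distinct $i,j,k$. We call $F$ \emph{irreducible} if the graph whose edges are the pairs $\{i,j\}$ with $\gamma_{ij}\not\equiv0$ is connected.

Put $\Gamma=(\gamma_{ij})$, $U=\mathrm{diag}(u_1,\dots,u_n)$ and $E_i=\p_iU$. Let $e_1,\dots,e_n$ be the flat basis, and let $\Psi$ be its matrix in the basis of normalized idempotents. Thus $\Psi^T\Psi=\eta$ and $\psi=\Psi e_1$. The linear system
\begin{equation}\label{lax}
\p_iY=\big(z^{-1}E_i+[\Gamma,E_i]\big)Y
\end{equation}
has two distinguished solutions. The first is $\Phi=\Psi S$, where
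\[
S=1+S_1z^{-1}+\cdots,\qquad (S_p)^\beta_\alpha=\eta^{\beta\gamma}\frac{\p\theta_{\alpha,p}}{\p v^\gamma},\qquad S(-z)^T\eta\, S(z)=\eta,
\]
and $\{\theta_{\alpha,p}\}$ is a conformal calibration as in \cite{LXZ}. (Our $z$ is the inverse of the parameter used there.) One has $S_1e_1=v$. The second is the formal solution $Re^{U/z}$, where
\[
R=1+R_1z+\cdots,\qquad R(-z)^TR(z)=1,
\]
and $R_k$ is homogeneous in $u$ of degree $-k$. To continue these objects through their poles we regard them as frames of a bundle.

\begin{dfn}
Let $\mathcal D$ be a connected complex manifold with a locally biholomorphic map $u:\mathcal D\to\C^n$. A framed bundle over $\mathcal D$ is a holomorphic bundle $\E$ of rank $n$ on $\PP^1\times\mathcal D$ with the following data:
\begin{itemize}
\item[i)] a nondegenerate holomorphic pairing of the fibers over $(-z,u)$ and $(z,u)$;
\item[ii)] a connection $\nabla_1,\dots,\nabla_n$ along $\mathcal D$, with poles only at $z=0$;
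\item[iii)] a formal frame along $z=0$, holomorphic in $u$, in which $\nabla_i=\p_i-z^{-1}E_i$ and the pairing is the standard bilinear form $(\ ,\ )$;
\item[iv)] a holomorphic frame along $z=\infty$, in which $\nabla_i=\p_i$ and the pairing is a constant symmetric form $\eta$.
\end{itemize}
It is conformal if $z\p_z+z^{-1}U$ is the expression, in the formal frame, of a covariant derivative along $z\p_z$ with poles only at $z=0$. We denote by $\Theta$ the set of points $u$ at which the restriction $\E_u$ to $\PP^1$ is not trivial.
\end{dfn}

Outside $\Theta$ there is a unique global frame that agrees with the formal frame at $z=0$. We write sections as columns $s$ in this frame, and define $R$ and $\Phi$ by requiring that $R^{-1}s$ and $\Phi^{-1}s$ be the expansions of $s$ in the frames iii) and iv). We put $\Psi=\Phi(\infty)$ and $S=\Psi^{-1}\Phi$. By Liouville's theorem the pairing is standard in the global frame, and the flat sections are the solutions of \eqref{lax} with $\gamma_{ij}=(R_1)_{ij}$.

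Every constant vector $e$ such that $\psi=\Psi e$ has no zero entries then defines a solution of the WDVV equations \cite{D1}. Its flat coordinates are $v=S_1e$, its metric is $\sum\psi_i^2du_i^2$, and its third differential is $\sum\psi_i^2du_i^3$. It is conformal if $\psi$ is homogeneous in $u$. A change of $e$ is a Legendre-type transformation.

It follows from \eqref{lax} that $\p_j(R_1)_{ii}=\gamma_{ij}^2$ for $j\ne i$, and that $\sum_j\p_j(R_1)_{ii}=0$. So we can define a function $\sigma$, locally outside $\Theta$ and up to a constant factor, such that
\begin{equation}\label{sigma}
\p_i\log\sigma=-(R_1)_{ii},\quad \p_i\p_j\log\sigma=-\gamma_{ij}^2\ \ (i\ne j),\quad \p_i^2\log\sigma=\sum_{j\ne i}\gamma_{ij}^2 .
\end{equation}
In the conformal case $(R_1)_{ii}=\sum_j(u_i-u_j)\gamma_{ij}^2$. Hence $\mathrm{tr}\,R_1=0$, and $\sigma=\tau_I^{-2}$, where $\tau_I$ is the isomonodromic tau function in the normalization of \cite{DZ}.

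\begin{thm}[\cite{Mal}; see {\cite[Ch.\,III and VI]{Sab}}]\label{thm-mal}
The trivial framed bundle defined near a semisimple point by a calibrated conformal solution $F$ extends to a conformal framed bundle over $\CC$. The extension is unique up to isomorphism.
\end{thm}

This is the existence and uniqueness of the integrable deformation of a connection with a regular semisimple double pole at $0$ and a logarithmic pole at $\infty$. The pairing extends by uniqueness, the frame at $0$ is given by the formal decomposition, and the frame at $\infty$ extends by parallel transport. By a \emph{pole} of $F$ we mean a point of $\Theta\subset\CC$.

We turn to the tau functions. The symbols $[\ ]_+$ and $[\ ]_-$ denote the parts of a series with nonnegative and with negative powers of $z$. Let $\tilde t^{\alpha,p}$ be the times, shifted by constants, with only finitely many of them nonzero. Put $x=t^{1,0}$ and $\tilde t(z)=\sum\tilde t^{\alpha,p}e_\alpha z^p$. The equations
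\begin{equation}\label{hodograph}
\sum\tilde t^{\alpha,p}\,\frac{\p\theta_{\alpha,p}}{\p v^\beta}=0,\qquad \beta=1,\dots,n,
\end{equation}
define solutions $v(t)$ of the principal hierarchy \cite{D1,DZ}. They say that the polynomial $s=\Psi[S\tilde t\,]_+$ vanishes at $z=0$. The genus zero free energy is determined by
\begin{equation}\label{F0}
\Phi^{-1}s=\tilde t(z)+\sum\eta^{\alpha\beta}\frac{\p\F_0}{\p t^{\beta,p}}\,e_\alpha(-z)^{-p-1},\qquad
\F_0=\frac12\sum\tilde t^{\alpha,p}\frac{\p\F_0}{\p t^{\alpha,p}},
\end{equation}
and it satisfies $\p_x^2\F_0=v_1$. For the higher genera we put
\begin{align}
&q=R^{-1}s=\sum_{k\ge1}q_kz^k,\qquad h_i=-q_1^i,\label{q}\\
&V=\sum_{k,l\ge0}V_{kl}\,z^kw^l=\frac{1-R^{-1}(z)R^{-1}(w)^T}{z+w}.\label{V}
\end{align}

For any $q\in z\C^n[[z]]$ with all $h_i\ne0$, any array $V^{ij}_{kl}=V^{ji}_{lk}$, and $g\ge2$, define $\GF_g(V,q)$ as follows. Sum over the connected stable graphs of genus $g$ without legs, with weight $1/|\mathrm{Aut}|$, and over labels $i$ of the vertices and $k\ge0$ of the half-edges. An edge contributes the factor $V^{ij}_{kl}$. A vertex of genus $g'$ with label $i$ and half-edges $k_1,\dots,k_p$ contributes
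\[
\sum_{m\ge0}\frac{h_i^{2-2g'-p-m}}{m!}\Big\langle\tau_{k_1}\cdots\tau_{k_p}\Big(\sum_{k\ge2}q^i_k\tau_k\Big)^m\Big\rangle_{g'},
\]
where the brackets are the Witten--Kontsevich intersection numbers.

\begin{thm}[\cite{G1,G2}; {\cite[Sec.\,3.10]{DZ}}]\label{thm-giv}
With the usual choice of additive constants, the free energies of the topological deformation are
\[
\F_1=-\frac12\log\sigma-\frac1{24}\sum_i\log h_i,\qquad \F_g=\GF_g(V,q)\quad (g\ge2).
\]
\end{thm}

The dimension constraint on the intersection numbers gives three properties of the graph sum.
\begin{itemize}
\item[(G1)] $\GF_g$ is a polynomial in $V^{ij}_{kl}$, $h_i^{-1}$ and $q^i_k$, $k\ge2$. It is homogeneous of degree $2-2g$ in $q$.
\item[(G2)] It has weight $3g-3$ if $V_{kl}$ has weight $k+l+1$ and $q_k$ has weight $k-1$.
\item[(G3)] A graph with $d$ edges has degree at most $5g-5-d$ in the variables $h_i^{-1}$. One has $d\le3g-3$, with equality only for trivalent graphs whose vertices have genus $0$. In that case all half-edges have label $0$, and a vertex contributes $1/h_i$.
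\end{itemize}
We write $\kappa_g>0$ for the sum of $1/|\mathrm{Aut}|$ over the connected trivalent graphs with $2g-2$ vertices. For example, $\kappa_2=\frac5{24}$ and $\kappa_3=\frac5{16}$.

\section{Classification of the Movable Poles}\label{sec-3}

Let $\E$ be a framed bundle, not necessarily conformal. On $H=\C^n((z))$ we use the symplectic form
\[
\omega(f,g)=\mathrm{Res}_{z=0}\,\big(f(-z),g(z)\big)\,dz,
\]
and we put $H_+=\C^n[[z]]$ and $H_-=z^{-1}\C^n[z^{-1}]$. Let $W_u\subset H$ consist of the expansions at $z=0$ of the meromorphic sections of $\E_u$ that have no other pole and vanish at $\infty$. It is isotropic by the residue theorem. If $w(u)\in W_u$ is a holomorphic family of such sections, then
\begin{equation}\label{flow}
(\p_i-z^{-1}E_i)\,w\in W_u .
\end{equation}

Outside $\Theta$ we have $W_u=R^{-1}H_-$. Expanding \eqref{V} for $|w|<|z|$ shows that the columns of $(-z)^{-l-1}+\sum_kV_{kl}z^k$ lie in $W_u$. Thus $W_u$ is the graph of the map $H_-\to H_+$ that sends $f$ to the contraction of $\omega(f,\cdot)$ with the tensor $V$.

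Now fix a point $u^0$ and write $\E_{u^0}\cong\bigoplus\mathcal O(\lambda_j)$, with $\lambda_1\ge\dots\ge\lambda_n$. The pairing gives $\lambda_j=-\lambda_{n+1-j}$. Let $L^p\subset\C^n$ be the space of values at $z=0$ of the sections of $\E_{u^0}$ that are holomorphic on $\C$ and $O(z^{-p})$ at infinity. Its dimension is the number of $j$ with $\lambda_j\ge p$. By Liouville's theorem $L^p$ is orthogonal to $L^{1-p}$, and counting dimensions we get
\begin{equation}\label{selfdual}
(L^p)^\perp=L^{1-p}.
\end{equation}

\begin{dfn}
We call $\lambda$ the type and $L^\bullet$ the flag of the point $u^0$. Its corank is
\[
r=\dim(W_{u^0}\cap H_+)=\frac12\sum_j|\lambda_j|.
\]
A point of corank $1$ is called a simple pole.
\end{dfn}

\begin{lem}\label{lem-gap}
Suppose that $\E$ is conformal and that $U_0=U(u^0)$ has distinct eigenvalues. Then $U_0L^p\subset L^{p-1}$, and the type has no gaps: every integer between $\lambda_n$ and $\lambda_1$ occurs in $\lambda$.
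\end{lem}
\begin{prf}
Let $g$ be a section that is holomorphic on $\C$ and $O(z^{-p})$ at infinity. Then $(z^2\p_z+U_0)g$ is holomorphic on $\C$, is $O(z^{1-p})$, and has the value $U_0g(0)$ at $z=0$. This proves the inclusion.

If an integer $p$ with $0\le p<\lambda_1$ is missing, then $L^{p+1}=L^p$ is a nonzero $U_0$-invariant subspace. It therefore contains a coordinate vector. This is impossible, because $L^{p+1}$ is isotropic by \eqref{selfdual}.
\end{prf}

Choose a basis $\ell^{(1)},\dots,\ell^{(n)}$ of $\C^n$ such that $(\ell^{(j)},\ell^{(j')})=\delta_{j+j',n+1}$ and each $L^p$ is spanned by the $\ell^{(j)}$ with $\lambda_j\ge p$. For $\nu=(j,k)$ put $b_\nu=\ell^{(j)}z^k$ and $|\nu|=k$. Divide the indices into
\[
I=\{(j,k)\mid k<\lambda_j\},\qquad J=\{(j,k)\mid k\ge\lambda_j\}.
\]
Let $I_+,J_+$ be the parts of these sets with $k\ge0$, and let $I_-,J_-$ be the parts with $k<0$. The form $\omega$ pairs $I_+$ with $J_-$ and $I_-$ with $J_+$, and $I_+$ has $r$ elements. The closed span $H_J$ of the $b_\mu$, $\mu\in J$, is an isotropic $\C[[z]]$-lattice in $H$.

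\begin{lem}\label{lem-chart}
For $u$ near $u^0$ the space $W_u$ has a unique basis
\[
w_\nu=b_\nu+\sum_{\mu\in J}A_{\mu\nu}(u)\,b_\mu,\qquad \nu\in I.
\]
The functions $A_{\mu\nu}$ are holomorphic, and $A_{\mu\nu}(u^0)=0$ unless $|\mu|>|\nu|$. For $\mu,\nu\in I_+$ put
\[
f_\nu=[w_\nu]_+,\qquad M_{\mu\nu}=\omega([w_\mu]_-,f_\nu).
\]
Then $M$ is symmetric, and the map $y\mapsto\sum y_\nu w_\nu$ identifies $\ker M$ with $W_u\cap H_+$. Moreover
\begin{equation}\label{dM}
\p_iM_{\mu\nu}=-f_{\mu}^i(0)f_{\nu}^i(0)+(MC_i+C_i'M)_{\mu\nu}
\end{equation}
for some holomorphic matrices $C_i$ and $C_i'$.
\end{lem}
\begin{prf}
Choose sections $g_j$ of $\E_{u^0}$, holomorphic on $\C$ and $O(z^{-\lambda_j})$ at infinity, with $g_j(0)=\ell^{(j)}$. They define a map $\bigoplus\mathcal O(\lambda_j)\to\E_{u^0}$ between bundles of degree zero that is invertible at $z=0$, and hence everywhere. So the elements $g_jz^k$, $(j,k)\in I$, form a basis of $W_{u^0}$. Their lowest terms are the $b_\nu$, and $|\nu|$ is bounded above on $I$. Triangular elimination now gives the basis $w_\nu$ at $u^0$, with the stated vanishing.

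In particular $H=W_{u^0}\oplus H_J$. This means that the bundle obtained from $\E_{u^0}$ by replacing the lattice $H_+$ at $z=0$ by $H_J$ is trivial. It remains trivial for nearby $u$, and its sections with prescribed polar parts depend holomorphically on $u$. This gives the basis near $u^0$.

For $\mu\in I_+$ the vector $[w_\mu]_-$ lies in the span of the $b_\kappa$ with $\kappa\in J_-$. Hence $M_{\mu\nu}=\omega(w_\mu,b_\nu)$, and
\begin{equation}\label{neg}
[w_\mu]_-=\sum_{\nu\in I_+}M_{\mu\nu}b^\nu,
\end{equation}
where $\{b^\nu\}$ is the basis of that span with $\omega(b^\nu,b_\mu)=\delta^\nu_\mu$. The symmetry of $M$ follows from $\omega(w_\mu,w_\nu)=0$, and the description of $W_u\cap H_+$ follows from \eqref{neg}.

Finally, both $\p_iw_\mu$ and $w_\nu-b_\nu$ lie in $H_J$. By \eqref{flow} we therefore have
\[
\p_iM_{\mu\nu}=\omega(\p_iw_\mu,w_\nu)=\omega(z^{-1}E_iw_\mu,w_\nu).
\]
Splitting $w_\mu$ and $w_\nu$ into their two parts and using \eqref{neg}, we obtain \eqref{dM}.
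\end{prf}

\begin{lem}\label{lem-tangent}
The set $\Theta$ is a hypersurface or is empty, and $\dim L^1=1$ at the generic points of $\Theta$.
\end{lem}
\begin{prf}
Locally $\Theta$ is given by $\det M=0$. Let $Z\subset\Theta$ be a submanifold on which $M$ has constant rank, and let $y$ be a holomorphic section of $\ker M$ over $Z$. For a vector $X$ tangent to $Z$ we have $y^T(\p_XM)y=0$. The space $L^1$ consists of the values at $z=0$ of the elements of $W_u\cap H_+$. Thus \eqref{dM} gives
\[
\sum_iX_i\,\ell_i^2=0\qquad\mbox{for all }\ell\in L^1 .
\]
If $Z$ were open, this would force $L^1=0$, which is false on $\Theta$. If $Z$ is a hypersurface, all the vectors $(\ell_1^2,\dots,\ell_n^2)$ are proportional. The nonzero vectors of $L^1$ then all have the same support, and so $\dim L^1=1$.
\end{prf}

\begin{prp}\label{prp-V}
Near $u^0$ we have
\begin{equation}\label{polar}
V=V'+\sum_{\mu,\nu\in I_+}(M^{-1})_{\mu\nu}\,f_\mu\otimes f_\nu ,
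\end{equation}
where the coefficients of $V'$ are holomorphic. The function $\sigma/\det M$ extends to a holomorphic function without zeros.
\end{prp}
\begin{prf}
Denote the sum in \eqref{polar} by $V''$, and regard $V$ and $V''$ as maps $H_-\to H_+$. For $\nu\in I_+$ both send $[w_\nu]_-$ to $f_\nu$. So $V'=V-V''$ vanishes on the $b_\mu$ with $\mu\in J_-$.

Let $\nu\in I_-$ and $\mu\in I_+$. Since $[w_\nu]_+$ and $[w_\mu]_-$ lie in $H_J$, we have $\omega([w_\nu]_-,f_\mu)=\omega(w_\nu,w_\mu)=0$. Hence $V''$ annihilates $[w_\nu]_-$, and
\begin{equation}\label{Vreg}
V'(b_\nu)=V'([w_\nu]_-)=[w_\nu]_+ .
\end{equation}
This shows that $V'$ is holomorphic.

As $V_{00}=R_1$, formulas \eqref{dM} and \eqref{polar} show that $\mathrm{tr}(M^{-1}\p_iM)+(R_1)_{ii}$ is holomorphic. By \eqref{sigma} this is $\p_i\log(\det M/\sigma)$.
\end{prf}

We next compute the leading terms of $\sigma$ and $V$ at $u^0$. They depend only on the flag. Let
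\[
K=\bigoplus_{k\ge0}L^{k+1}z^k
\]
be the span of the $b_\nu$, $\nu\in I_+$. For $a\in\C^n$ put $D=\mathrm{diag}(a_1,\dots,a_n)$, and define a symmetric form on $K$ by
\begin{equation}\label{Q}
Q_a(y,y')=\sum_{i=1}^n\sum_{k,l\ge0}\frac{a_i^{k+l+1}}{k!\,l!\,(k+l+1)}\,y^i_k\,y'^{\,i}_l,\qquad y=\sum y_kz^k .
\end{equation}
Using its matrix in the basis $\{b_\nu\}$, we put
\[
P(a)=\det Q_a,\qquad V^0(a)=-\sum_{\mu,\nu\in I_+}(Q_a^{-1})_{\mu\nu}\,[e^{D/z}b_\mu]_+\otimes[e^{D/z}b_\nu]_+ .
\]
The polynomial $P$ is homogeneous of degree
\[
m=\sum_{\nu\in I_+}(2|\nu|+1)=\frac12\sum_j\lambda_j^2 .
\]

\begin{prp}\label{prp-scale}
The polynomial $P$ is not identically zero. As $\delta\to0$,
\begin{align}
&\sigma(u^0+\delta a)=\mathrm{const}\cdot\delta^m\big(P(a)+O(\delta)\big),\qquad \mathrm{const}\ne0,\label{scale-s}\\
&V_{kl}(u^0+\delta a)=\delta^{-k-l-1}\big(V^0_{kl}(a)+O(\delta)\big),\label{scale-V}
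\end{align}
where the second estimate is locally uniform on the set $P(a)\ne0$.
\end{prp}
\begin{prf}
We compare $\E$ with a model bundle $\E^0$ over $\C^n$, on which the coordinates are denoted by $a$. It is trivial over $z\ne\infty$, its formal frame is the standard basis, and its frame at infinity consists of the vectors $e^{D/z}\ell^{(j)}z^{\lambda_j}$. This is a conformal framed bundle. At $a=0$ its flag is $L^\bullet$ and its matrix $A$ vanishes.

Its space $W^0_a$ contains $z^{-\lambda_1}H_-$, and modulo this subspace it is spanned by the vectors $\tilde w_\nu=e^{D/z}b_\nu$, $\nu\in I$. Each $\tilde w_\nu$ is $b_\nu$ plus lower powers of $z$. So the bases $\tilde w_\nu$ and $w_\nu$ are related by a unitriangular matrix, and both lie in $H_-$ for $\nu\in I_-$. In particular $V'=0$ by \eqref{Vreg}.

The symmetric form $\omega([w]_-,[w']_+)$ on $W^0_a$ vanishes when one of its arguments lies in $H_-$. We may therefore compute $\det M$ and \eqref{polar} in the basis $\tilde w_\nu$. For a single coordinate,
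\[
\omega\big([e^{a/z}z^k]_-,[e^{a/z}z^l]_+\big)=-\sum_{j=0}^l\frac{(-1)^j\,a^{k+l+1}}{(k+j+1)!\,(l-j)!}=-\frac{a^{k+l+1}}{k!\,l!\,(k+l+1)} .
\]
Thus the model has $\det M=\pm P$ and $V=V^0$. Lemma \ref{lem-tangent}, applied to $\E^0$, shows that $P\not\equiv0$.

Now return to $\E$. Write $B=z^{-1}E_i$ in blocks with respect to $I$ and $J$. Then \eqref{flow} becomes
\[
\p_iA=B_{JI}+B_{JJ}A-AB_{II}-AB_{IJ}A .
\]
Give $A_{\mu\nu}$ the weight $|\nu|-|\mu|$. Since $B$ lowers the power of $z$ by one, $\p_iA_{\mu\nu}$ is a polynomial of weight $|\nu|-|\mu|-1$ in the entries of $A$, with constant coefficients. A derivative of order $p$ is then a polynomial of weight $|\nu|-|\mu|-p$.

At $u^0$ only entries of negative weight can be nonzero. Therefore the derivatives of $A_{\mu\nu}$ of order less than $|\nu|-|\mu|$ vanish at $u^0$, and those of order $|\nu|-|\mu|$ are the same as for the model. Equivalently, $\delta^{|\mu|-|\nu|}A_{\mu\nu}(u^0+\delta a)$ is holomorphic at $\delta=0$, where it equals the corresponding entry for $\E^0$.

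The entry $M_{\mu\nu}$ has weight $|\mu|+|\nu|+1$, so $\det M$ has weight $m$. By \eqref{polar} and \eqref{Vreg}, $V_{kl}$ is a polynomial in the entries of $A$ and in $1/\det M$, of weight $-k-l-1$. Both estimates follow.
\end{prf}

\begin{thm}\label{thm-poles}
Let $F$ be a semisimple conformal solution of the WDVV equations. Then $\sigma$ is holomorphic on $\CC$, its zero set is $\Theta$, and the following hold.
\begin{itemize}
\item[i)] At a pole of type $\lambda$ the multiplicity of $\sigma$ is $\frac12\sum\lambda_j^2$, and its leading homogeneous term is proportional to $P$.
\item[ii)] The generic point of every component of $\Theta$ is a simple pole. In particular the divisor of $\sigma$ is reduced.
\item[iii)] The type of a pole satisfies $\lambda_j=-\lambda_{n+1-j}$ and has no gaps. Conversely, every nonzero nonincreasing sequence of integers with these two properties is the type of a pole of some irreducible solution.
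\end{itemize}
\end{thm}
\begin{prf}
Since $\CC$ is simply connected, the first assertion follows from Proposition \ref{prp-V}. Part i) is \eqref{scale-s}. At a generic point of $\Theta$ only one $\lambda_j$ is positive, by Lemma \ref{lem-tangent}, and it equals $1$ by Lemma \ref{lem-gap}. This proves ii). It remains to prove the converse in iii).

Take distinct numbers $u^0_i$, and choose $\ell$ with $\ell_i^2=\prod_{j\ne i}(u^0_i-u^0_j)^{-1}$. Then $(\ell,U_0^k\ell)=0$ for $0\le k\le n-2$. Let $d_p$ be the number of $j$ with $\lambda_j\ge p$, and let $L^p$ be the span of the vectors $U_0^k\ell$ with $0\le k<d_p$. This flag satisfies \eqref{selfdual}. Since $\lambda$ has no gaps, it also satisfies $U_0L^p\subset L^{p-1}$.

Consider the model bundle $\E^0$ of this flag. The last inclusion says that $U_0/z$ preserves the lattice at infinity generated by the $\ell^{(j)}z^{\lambda_j}$. So $\E^0_{u^0}=\E^0_0$, which has type $\lambda$.

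Suppose that the rotation coefficients of $\E^0$ split into two blocks. By \eqref{lax} so does $R$. The spaces $W^0_a$ for generic $a$, and hence the flag, are then invariant under the two coordinate projections. One of the projections of $\ell$ is a nonzero vector of $L^1$ with at least $n/2$ zero entries. But a nonzero vector of $L^1$ has entries $\ell_i\,g(u^0_i)$, where $g$ is a polynomial of degree less than $d_1\le n/2$. This is a contradiction.

The graph of the rotation coefficients is thus connected. The equations $\p_j\psi_i=\gamma_{ij}\psi_j$ then show that no entry of a column $\psi$ of $\Psi$ vanishes identically. These columns are homogeneous, because $\E^0$ is invariant under the simultaneous scaling of $z$ and $a$, which only rescales the frame at infinity. Any of them defines an irreducible conformal solution, whose bundle is $\E^0$ by the uniqueness in Theorem \ref{thm-mal}.
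\end{prf}

\begin{rmk}
Put $d=\lfloor(n-1)/2\rfloor$. By iii) a type has at most $d$ positive entries, and $\lambda_1\le d$. The sharp upper bounds for the corank and the multiplicity are therefore $d(d+1)/2$ and $d(d+1)(2d+1)/6$. There are no poles for $n\le2$, the divisor $\Theta$ is smooth for $n\le4$, and for $n=5$ the possible multiplicities are $1$, $2$ and $5$.
\end{rmk}

\section{Removal of the Poles by the Inversion Symmetry}\label{sec-4}

We first express the inversion as an operation on framed bundles. That it is a Schlesinger transformation is due to Dubrovin \cite{D1,D2}. We need a version that does not assume quasi-homogeneity.

Let $\E$ be a framed bundle with $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$, and let $F$ be the solution defined by $e_1$. Keep $\E$ over $z\ne\infty$, and declare $\Phi T$ to be the new frame at infinity, where
\[
Te_1=-z^{-1}e_n,\qquad Te_n=ze_1,\qquad Te_i=e_i\quad(1<i<n).
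\]
Since $T(-z)^T\eta\,T(z)=\eta$, this gives a framed bundle $\hat\E$. A section vanishes at infinity in $\hat\E$ if and only if its expansion in the old frame has the form
\begin{equation}\label{newlattice}
Ce_1+z^{-1}y+O(z^{-2}),\qquad C\in\C,\quad \eta(y,e_1)=0 .
\end{equation}

\begin{lem}\label{lem-inv}
The rotation coefficients of $\hat\E$ are those of the inversion $\hat F$.
\end{lem}
\begin{prf}
The inversion preserves the canonical coordinates and divides the metric by $(v^n)^2$ \cite{D1}. As $\p_iv^n=\psi_i^2$, its rotation coefficients are $\gamma_{ij}-\psi_i\psi_j/v^n$.

On the other hand, $\Phi^{-1}\psi=e_1-z^{-1}v+O(z^{-2})$. It follows that the columns of $z^{-1}+\psi\psi^T/v^n$ satisfy \eqref{newlattice}. Multiplied by $z$, they are global sections of $\hat\E$ that agree with the formal frame at $z=0$. Hence $\hat R^{-1}=R^{-1}(1+z\psi\psi^T/v^n)$, and $\hat R_1=R_1-\psi\psi^T/v^n$.
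\end{prf}

We allow affine changes of the flat coordinates before an inversion. The only translation that affects the new rotation coefficients is $v^n\mapsto v^n+c$. It is produced by multiplying $\Phi$ on the right by the matrix $y\mapsto y+cz^{-1}\eta(y,e_n)e_n$, which does not change the underlying bundle. So every chain of symmetries applied to $F$ lifts to a chain of framed bundles over $\CC$. These need not be conformal.

We say that a solution is \emph{regular} at $u^0$ if its $\gamma_{ij}$ and $\psi_i$ are holomorphic there and all $\psi_i(u^0)$ are nonzero. Its flat coordinates are then local coordinates near $u^0$, and its potential is holomorphic in them.

\begin{thm}\label{thm-inv}
Let $u^0$ be a pole of corank $r$ of a semisimple conformal solution $F$. There is a chain of Legendre-type transformations and $r$ inversions that transforms $F$ into a solution regular at $u^0$. No such chain contains fewer than $r$ inversions.
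\end{thm}
\begin{prf}
The corank is the dimension of the space $\mathcal K$ of global sections of $\E_{u^0}$ that vanish at infinity. Legendre-type transformations do not change it. By \eqref{newlattice}, the corresponding space $\hat{\mathcal K}$ for $\hat\E$ contains the subspace $\mathcal K'\subset\mathcal K$ defined by the one equation $\eta(y,e_1)=0$. So an inversion lowers the corank by at most one.

If the rotation coefficients of a framed bundle are holomorphic at $u^0$, then so is $\log\sigma$, by \eqref{sigma}. The corank is then zero, by Proposition \ref{prp-V}. This proves the lower bound.

Suppose now that $\mathcal K\ne0$. Multiplying a nonzero element by a power of $z$, we find $s\in\mathcal K$ with expansion $z^{-1}y_0+O(z^{-2})$, where $y_0\ne0$. Since $F$ has a pole we have $n\ge3$, so the null cone of $\eta$ is irreducible and lies in no hyperplane. We can thus choose a null vector $e$ such that $\eta(y_0,e)\ne0$ and no entry of $\Psi e$ vanishes identically. Make $e$ the unit $e_1$ by a Legendre-type transformation, and apply the inversion.

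Let $s'\in\hat{\mathcal K}$ have the expansion \eqref{newlattice}. The pairing of $s$ and $s'$ is an entire function of $z$, and at infinity it equals $-C\eta(y_0,e_1)z^{-1}+O(z^{-2})$. Hence $C=0$ and $\hat{\mathcal K}=\mathcal K'$. As $s\notin\mathcal K'$, the corank has dropped by one.

After $r$ steps the bundle is trivial at $u^0$, so $R$ and $\Psi$ are holomorphic there. A last Legendre-type transformation makes all $\psi_i(u^0)$ nonzero.
\end{prf}

\section{Analytic Continuation of the Tau Functions}\label{sec-5}

From now on $\E$ is the bundle over $\CC$ of a calibrated semisimple conformal solution $F$. Fix an integer $N\ge\max(2,(n-1)/2)$. By Theorem \ref{thm-poles} we have $\lambda_n\ge-N$ at every point. Hence the sections of $\E_u$ that are holomorphic on $\C$ and have a pole of order at most $N$ at infinity form a vector bundle $\mathcal H_N$ over $\CC$, of rank $n(N+1)$. Those that vanish at $z=0$ form a subbundle of rank $nN$. We denote its total space by $\LL_N$.

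For $s\in\mathcal H_N$ let $\pi(s)\in\C^{n(N+1)}$ be the polynomial part of the expansion of $s$ at infinity. We define the \emph{time map}
\[
\LL_N\to\C^{n(N+1)},\qquad (u,s)\mapsto\tilde t=\pi(s).
\]
Outside $\Theta$ the relation $\tilde t=[\Phi^{-1}s]_+$ is equivalent to $s=\Psi[S\tilde t\,]_+$. So over $\CC\setminus\Theta$ the manifold $\LL_N$ is the set of all solutions $(u,\tilde t)$ of \eqref{hodograph} with $\deg\tilde t\le N$. The coefficients of the expansion $q$ of $s$ at $z=0$ are holomorphic on the whole of $\LL_N$. In particular so are the $h_i$.

\begin{lem}\label{lem-det}
Locally on $\CC$, the determinant of $\pi:\mathcal H_N\to\C^{n(N+1)}$ is $\sigma$ times a holomorphic function without zeros. The coefficients of $\sigma R^{-1}\Psi$ and of $\sigma S$ are holomorphic on $\CC$.
\end{lem}
\begin{prf}
Let $\mathcal R$ be the first direct image on $\CC$ of the sheaf $\E(-\infty)$ of sections vanishing at infinity. As $H^1(\E_u(N\infty))=0$, the square matrix $\pi$ is a presentation of $\mathcal R$.

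Let $\E'\supset\E$ be the bundle with lattice $H_++H_J$ at $z=0$. Near $u^0$ we have $H^1(\E_u'(-\infty))=0$, and $H^0(\E'_u(-\infty))$ is spanned by the $w_\nu$ with $\nu\in I_+$. By \eqref{neg}, the map from this space to $\E'/\E$ has the matrix $M$. So $M$ is also a presentation of $\mathcal R$, and $\det\pi$ and $\det M$ generate the same Fitting ideal. The first assertion now follows from Proposition \ref{prp-V}.

By Cramer's rule $\sigma\pi^{-1}$ is holomorphic. The section $\pi^{-1}(e_\alpha)$ is $\Psi e_\alpha$, and its two expansions are $R^{-1}\Psi e_\alpha$ and $S^{-1}e_\alpha$. Since $S^{-1}(z)=\eta^{-1}S(-z)^T\eta$, the second assertion follows.
\end{prf}

Near a simple pole the set $I_+$ has one element. We then write $f$ for $f_\nu$ and put $\ell=f(0)$. The function $M$ is a local equation of $\Theta$, and \eqref{dM} and \eqref{polar} become
\begin{equation}\label{simple}
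\p_iM=-\ell_i^2+O(M),\qquad V=V'+\frac{f\otimes f}{M}.
\end{equation}
The section $M\psi$ is holomorphic by Lemma \ref{lem-det}, and on $\Theta$ it vanishes at infinity. Its expansion at $z=0$ is therefore a multiple of $f$ on $\Theta$. So there is a holomorphic function $\rho$ such that
\begin{equation}\label{rho}
R^{-1}\psi=\frac{\rho\,f}{M}+\mbox{holomorphic terms}.
\end{equation}
On $\LL_N$ we define
\[
c=\sum_i\frac{\ell_i^3}{h_i}.
\]

\begin{lem}\label{lem-rho}
The function $\rho$ does not vanish on any nonempty open subset of $\Theta$. If $F$ is irreducible, neither does any $\ell_i$.
\end{lem}
\begin{prf}
We work near a generic point of $\Theta$. Let $\Sigma$ be the set of indices $j$ with $\ell_j\ne0$ there. By \eqref{selfdual} and Lemma \ref{lem-gap} we have $\sum\ell_j^2=\sum u_j\ell_j^2=0$ on $\Theta$. Thus $\Sigma$ has at least three elements.

We claim that the system
\[
\p_kY_j=\gamma_{jk}Y_k,\qquad j,k\in\Sigma,\quad j\ne k,
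\]
has no nonzero holomorphic solution. Suppose that $Y_j=M^p\ell_jy_j$ is one, where $p\ge0$ and $y$ does not vanish on $\Theta$. By \eqref{simple} we have $\gamma_{jk}=\ell_j\ell_k/M+O(1)$, and the terms of order $M^{p-1}$ give $y_k=-p\,y_j$ on $\Theta$ for all $j\ne k$. With three or more indices this forces all the $y_j$ to be equal. Then $(1+p)y_j=0$, a contradiction.

The $\psi_j$ are a nonzero solution of this system, so they have a pole, and $\rho\ne0$. If $i\notin\Sigma$, the functions $Y_j=\gamma_{ij}$ are a holomorphic solution. Hence they vanish identically, and $F$ is reducible.
\end{prf}

\begin{thm}\label{thm-global}
Let $F$ be a calibrated semisimple conformal solution of the WDVV equations.
\begin{itemize}
\item[i)] The Jacobian of the time map is $\sigma h_1\cdots h_n$ times a holomorphic function without zeros.
\item[ii)] The free energy $\F_0$ and its first derivatives with respect to the times extend holomorphically to $\LL_N$.
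\item[iii)] For $g\ge2$ the function $\sigma^{3g-3}(h_1\cdots h_n)^{5g-5}\F_g$ extends holomorphically to $\LL_N$. Over a simple pole, and where all $h_i\ne0$,
\begin{equation}\label{leading}
\F_g=\kappa_g\,\frac{c^{2g-2}}{M^{3g-3}}+O(M^{4-3g}).
\end{equation}
The order of the pole of $\F_g$ is exactly $3g-3$ over every component of $\Theta$, and exactly $5g-5$ along each divisor $h_i=0$.
\end{itemize}
\end{thm}
\begin{prf}
A tangent vector $\xi$ to $\LL_N$ gives an element $\nabla_\xi s$ of $\mathcal H_N$, and the differential of the time map is $\xi\mapsto\pi(\nabla_\xi s)$. On vertical vectors the map $\xi\mapsto\nabla_\xi s$ is the inclusion of the subbundle. The quotient bundle is identified with $\C^n$ by evaluation at $z=0$, and in the formal frame
\begin{equation}\label{value}
(\nabla_\xi s)^i(0)=h_i\,\xi(u_i).
\end{equation}
So this map has determinant $h_1\cdots h_n$, and i) follows from Lemma \ref{lem-det}.

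Part ii) follows from \eqref{F0}, because the expansion of $s$ at infinity is holomorphic on $\LL_N$.

By Proposition \ref{prp-V} the coefficients of $\sigma V$ are holomorphic. With (G1) and (G3) this gives the first assertion of iii). At a simple pole, the term of order $M^{3-3g}$ comes only from the trivalent graphs in which every edge carries $\ell_i\ell_j/M$. Summation over the label of a vertex gives the factor $c$, which proves \eqref{leading}.

Since $N\ge2$, the $h_i$ are independent linear functions on the fiber of $\LL_N$ over a simple pole, so $c\not\equiv0$ there. By Theorem \ref{thm-poles} ii), the order over each component of $\Theta$ is exactly $3g-3$.

Along $h_i=0$, property (G3) shows that the leading term comes from the graph without edges. As in \cite{IZ}, it is
\[
\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\,\frac{(q^i_2)^{3g-3}}{h_i^{5g-5}} .
\]
It is nonzero, because the intersection number is positive and $q^i_1$, $q^i_2$ are independent on the fibers over $\CC\setminus\Theta$.
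\end{prf}

The vector field $\p_x$ corresponds to $\nabla_\xi s=\pi^{-1}(e_1)=\psi$. So \eqref{value} gives
\begin{equation}\label{ux}
\p_xu_i=\psi_i/h_i .
\end{equation}
Thus the divisors $h_i=0$ are the gradient catastrophes, at which $v$ stays finite and its derivatives do not. Part i) says that the time map has exactly one other kind of ramification, over $\Theta$. There the times and $\F_0$ are finite, but $v$ itself blows up.

\section{The Scaling Limits}\label{sec-6}

Recall that the Airy function is the contour integral $\frac1{2\pi i}\int e^{y^3/3-Xy}dy$. Its expansion at the saddle point $y=X^{1/2}$ is a sum over trivalent graphs, with propagator $-\frac12X^{-1/2}$ and vertex $2$. Therefore
\begin{equation}\label{airy}
\log\mathrm{Ai}(X)\sim-\frac23X^{3/2}-\frac14\log X+\mathrm{const}+\sum_{g\ge2}\kappa_g\Big(-\frac1{2X^{3/2}}\Big)^{g-1}.
\end{equation}

Consider a point of $\LL_N$ over a simple pole at which $\rho$, $c$ and all the $h_i$ are nonzero. By the previous section these conditions hold at a generic point over every component of $\Theta$. Let $x_0,\rho_0,c_0$ be the values of $x,\rho,c$ at this point. We let $x$ vary and keep the other times fixed.

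\begin{thm}\label{thm-airy}
The solution of the principal hierarchy through this point has a square root branch point at $x_0$, and
\[
v_1^2\sim-\frac{\rho_0^3}{2c_0\,(x-x_0)}\qquad(x\to x_0).
\]
Introduce the variable $X$ by
\[
x=x_0-\rho_0^{-1}(c_0/2)^{1/3}\,\e^{4/3}X .
\]
Subtract from $\e^{-2}\F_0$ a suitable affine function of $x$, and from $\F_1$ a suitable constant depending on $\e$. Then, as $\e\to0$ with $X\ne0$ fixed, each term $\e^{2g-2}\F_g$ tends to the corresponding term of the expansion \eqref{airy} of $\log\mathrm{Ai}(X)$.
\end{thm}
\begin{prf}
At our point the kernel of the differential of the time map is spanned by the vector $\xi$ with $\nabla_\xi s=f$. By \eqref{value} and \eqref{simple} we have $\xi(M)=-c_0\ne0$.

The vector $e_1$ is not in the image of $\pi$ at this pole. Otherwise the holomorphic section $M\pi^{-1}(e_1)=M\psi$ would vanish there, contrary to $\rho_0\ne0$. So the time map is transversal to the $x$-line. The preimage of this line is a smooth curve tangent to $\xi$, and $M$ is a local coordinate on it.

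By \eqref{simple}, \eqref{rho} and \eqref{ux}, along this curve
\[
\p_xM=-\frac{\rho_0c_0}M+O(1),\qquad \p_xv_1=\sum_i\frac{\psi_i^3}{h_i}=\frac{\rho_0^3c_0}{M^3}+O(M^{-2}).
\]
The functions $x$ and $Mv_1$ are holomorphic on the curve. Integrating, we find
\[
x-x_0=-\frac{M^2}{2\rho_0c_0}+O(M^3),\qquad v_1=\frac{\rho_0^2}{M}+O(1).
\]
This proves the first assertion. Since $\p_x^2\F_0=v_1$, two more integrations give
\[
\F_0=\mbox{an affine function of }x+\frac{M^3}{3c_0^2}+O(M^4).
\]
Theorem \ref{thm-giv} gives $\F_1=-\frac12\log M+\mathrm{const}+O(M)$.

For fixed $X$ we have $M=O(\e^{2/3})$, and $-M^3/(2c_0^2\e^2)$ tends to a branch of $X^{3/2}$. Hence $M^3/(3c_0^2\e^2)$ tends to $-\frac23X^{3/2}$, and $\e^2c_0^2/M^3$ tends to $-\frac12X^{-3/2}$. It remains to compare \eqref{leading} with \eqref{airy}.
\end{prf}

In the same sense, the field $w_1=\e^2\p_x^2\log\tau$ of the topological deformation has the universal profile $(\log\mathrm{Ai})''(X)$, with amplitude of order $\e^{-2/3}$.

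We now take a pole of arbitrary type. Let $Z_\hbar(q)$, for $q\in\C[[z]]$, be the Witten--Kontsevich tau function in the variables $t_k=q_k+\delta_{k,1}$, in which genus $g$ has the weight $\hbar^{g-1}$.

\begin{thm}\label{thm-limit}
Let $u^0$ be a pole of corank $r$, with flag $L^\bullet$. Consider a holomorphic curve in $\LL_N$ with $u=u^0+\delta a+O(\delta^2)$, where $P(a)\ne0$. Suppose that the values $h_1,\dots,h_n$ at $\delta=0$ are nonzero. Then for every $g\ge2$ the limit
\[
\F_g^{\,0}=\lim_{\delta\to0}\delta^{3g-3}\F_g
\]
exists, depends only on $L^\bullet$, $a$ and $h$, and is nonzero for generic $a$ and $h$. The series $\exp\sum_{g\ge2}\hbar^{g-1}\F^{\,0}_g$ is the formal saddle point expansion at $y=0$, divided by its leading term, of the $r$-dimensional integral
\begin{equation}\label{integral}
\int_K e^{Q_a(y,y)/2\hbar}\ \prod_{i=1}^nZ_\hbar\big(-h_iz+[e^{a_i/z}y^i(z)]_+\big)\,dy .
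\end{equation}
\end{thm}
\begin{prf}
By (G2), the product $\delta^{3g-3}\F_g$ is obtained from $\GF_g$ by substituting $\delta^{k+l+1}V_{kl}$ for $V_{kl}$ and $\delta^{k-1}q_k$ for $q_k$. The $q_k$ are holomorphic, so \eqref{scale-V} gives
\[
\F_g^{\,0}=\GF_g\big(V^0(a),-hz\big).
\]
The vertex factors of this graph sum are the Taylor coefficients of $\log Z_\hbar$ at $-h_iz$. The tensor $\hbar V^0(a)$ is the covariance of $[e^{D/z}y]_+$ for the Gaussian weight in \eqref{integral}. So the last assertion is Wick's theorem.

It remains to show that $\F^{\,0}_g\not\equiv0$. The tensor $V^0$ belongs to the conformal framed bundle $\E^0$. By Lemma \ref{lem-gap} we have $U_0L^p\subset L^{p-1}$, and so $\E^0$ has a pole at $a=u^0$, as in the proof of Theorem \ref{thm-poles}. The coordinates of this point are distinct. By Lemmas \ref{lem-gap} and \ref{lem-tangent} there are simple poles of $\E^0$ nearby. At these poles the argument for \eqref{leading} shows that $\F^{\,0}_g$ is singular for generic $h$.
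\end{prf}

Thus the scaling parameter is $\hbar=\e^2/\delta^3$ for poles of all types. If $\lambda_1=1$, then $K=L^1$, and only the terms $t_0^3/6(1-t_1)$ of the Witten--Kontsevich free energy depend on $y$. In this case \eqref{integral} becomes, up to a constant factor, the multidimensional Airy integral
\[
\int_{L^1}\exp\Big(\frac1\hbar\sum_{i=1}^n\Big(\frac{a_iy_i^2}2+\frac{y_i^3}{6h_i}\Big)\Big)\,dy .
\]

\section{The Primary Free Energies}\label{sec-7}

The primary free energies $F_g(v)$ are the values of $\F_g$ at $\tilde t=v-ze_1$. For these times $s=-z\psi$ and $h_i=\psi_i$. The section $s$ now has a pole on $\Theta$, so the behavior of $F_g$ differs from that of $\F_g$. Naive power counting with (G1) and (G3) allows $F_g$ a pole of order $g-1$. We show that in fact it has a zero. Put
\[
\chi_i=\sigma\psi_i .
\]
These functions are holomorphic on $\CC$ by Lemma \ref{lem-det}.

\begin{thm}\label{thm-primary}
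Let $F$ be a semisimple conformal solution of the WDVV equations, and let $\CC'\subset\CC$ be the open set on which $\chi_1\cdots\chi_n\ne0$.
\begin{itemize}
\item[i)] The map $(1:v:\frac12v_\alpha v^\alpha)$ extends to a locally biholomorphic map from $\CC'$ to a smooth quadric in $\PP^{n+1}$. The preimage of the hyperplane at infinity is $\Theta\cap\CC'$.
\item[ii)] For every $g\ge2$ there is a holomorphic function $\mathcal P_g$ on $\CC$ such that
\[
F_g=\frac{\sigma^{2g-2}\,\mathcal P_g}{(\chi_1\cdots\chi_n)^{5g-5}} .
\]
\item[iii)] If $F$ is irreducible, then $\Theta\cap\CC'$ is dense in $\Theta$. Thus $F_g$ vanishes to order at least $2g-2$ along every component of $\Theta$.
\end{itemize}
\end{thm}
\begin{prf}
We have $v=S_1e_1$, and the identity $S(-z)^T\eta\,S(z)=\eta$ gives $\frac12v_\alpha v^\alpha=\eta(S_2e_1,e_1)$. By Lemma \ref{lem-det} the vector
\[
\Xi=\sigma\cdot\big(1,\ v,\ \tfrac12v_\alpha v^\alpha\big)\in\C^{n+2}
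\]
is holomorphic on $\CC$. For the quadratic form $\eta(\xi,\xi)-2\xi_0\xi_\infty$ on $\C^{n+2}$ it satisfies
\[
\langle\Xi,\Xi\rangle=0,\qquad \langle d\Xi,d\Xi\rangle=\sum_i\chi_i^2\,du_i^2 .
\]
At a zero of $\Xi$ the second differential of the first identity gives $\langle d\Xi,d\Xi\rangle=0$, so $\Xi$ has no zeros on $\CC'$. On $\CC'$ the vectors $\p_i\Xi$ span a nondegenerate $n$-dimensional space. This space is orthogonal to $\Xi$, and hence does not contain it. This proves i).

For ii), put $\varphi=R^{-1}\psi$, so that $F_g=\GF_g(V,-z\varphi)$. We first show that, for every number $\zeta$,
\begin{equation}\label{unit}
\GF_g(V+\zeta\,\varphi\otimes\varphi,\,-z\varphi)=F_g+\kappa_g\,\eta_{11}^{\,2g-2}\,\zeta^{3g-3}.
\end{equation}
Expand the left-hand side in $\zeta$, and contract all the edges that carry $V$. We obtain a sum over stable graphs in which each edge contributes $\zeta$. A vertex of genus $g'$ and valence $p$ contributes the graph sum with $p$ legs decorated by $\varphi$. This graph sum is
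\[
\int_{\overline{\mathcal M}_{g',p}}\Omega_{g',p}(e_1,\dots,e_1),
\]
where $\Omega$ is the cohomological field theory with unit obtained by the action of $R$ on the Frobenius algebra at the given point; see \cite[Sec.\,2]{PPZ}.

By the unit axiom, the integrand is pulled back from $\overline{\mathcal M}_{g',p-1}$ whenever that space exists, and then the integral vanishes. For $(g',p)=(1,1)$ the two terms of the graph without edges cancel, because $q_2=-\varphi_1$ and $h=\varphi_0$. The graph with a loop gives $\frac12\mathrm{tr}\,R_1=0$. For $(g',p)=(0,3)$ the integral is $\sum\psi_i^2=\eta_{11}$. So only the graph without edges and the trivalent graphs survive, which proves \eqref{unit}.

Now consider a simple pole at which $\rho\ne0$, and take $\zeta=-M/\rho^2$. By \eqref{simple} and \eqref{rho}, the tensor $V^*=V+\zeta\,\varphi\otimes\varphi$ is holomorphic. From \eqref{unit} and the homogeneity in (G1) we get
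\[
F_g=\sigma^{2g-2}\,\GF_g(V^*,-z\sigma\varphi)-\kappa_g\,\eta_{11}^{\,2g-2}\,\zeta^{3g-3}.
\]
The series $\sigma\varphi$ has holomorphic coefficients, and its constant term is $\chi$. By (G1) and (G3), the function
\[
\mathcal P_g=\sigma^{2-2g}(\chi_1\cdots\chi_n)^{5g-5}F_g
\]
is therefore holomorphic at this pole. For the same reason it is holomorphic outside $\Theta$. By Theorem \ref{thm-poles} ii) and Lemma \ref{lem-rho}, the remaining points lie in analytic subsets of codimension at least two. So $\mathcal P_g$ is holomorphic on all of $\CC$.

Finally, at a simple pole $\chi_i$ is a nonzero multiple of $\rho\ell_i$, by \eqref{rho}. Hence iii) follows from Lemma \ref{lem-rho}.
\end{prf}

\end{document}
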